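\documentclass[12pt]{amsart}
\usepackage{amssymb,tikz}
\usepackage[mathscr]{eucal}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\swapnumbers
\newtheorem{Thm}[subsection]{Theorem}
\newtheorem{Lemma}[subsection]{Lemma}

\newcommand{\bref}[1]{\textbf{\ref{#1}}}
\newcommand{\oC}{\mathbb{C}}
\newcommand{\oZ}{\mathbb{Z}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\dU}{\dot{U}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\sx}{\mathsf{x}}
\newcommand{\sy}{\mathsf{y}}
\newcommand{\sS}{\mathsf{s}}
\newcommand{\Uq}{\overline{\mathscr{U}}_{q}s\ell(2|1)}

\begin{document}

\title{Projective modules of $\Uq$ from a line arrangement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Semikhatov and Tipunin on the
projective modules of the restricted quantum group $\Uq$ at
$q=e^{i\pi/p}$, $p\geq2$. The atypical Verma modules correspond to the
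crossings of a periodic line arrangement, and the atypical simple
modules to its chambers. The projective cover belonging to a $d$-gon
has dimension $4dp$ and radical layers of lengths $1,d,2d-2,d,1$. We
obtain its graph, with coefficients, and an explicit realization by
deforming the Verma modules. The only calculation with the generators
concerns one Verma module, whose Gram matrices have size at most two.
The dimension $5p^2-p+4$ of the center is a corollary.
\end{abstract}

\maketitle

\section{\textbf{Introduction}}

This paper concerns the restricted quantum group $U=\Uq$ at
$q=e^{i\pi/p}$, $p\geq2$, a Hopf algebra of dimension $64p^4$ that
arises in logarithmic conformal field theory. Its projective modules
were found by Semikhatov and Tipunin~\cite{ST}. Besides the simple
ones, there are indecomposable projective modules of dimensions $8p$,
$12p$, $16p$, and $24p$. Each is described by a weighted graph that
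records how its simple subquotients are joined. We give a short proof
of this theorem, graphs included.

The proof in~\cite{ST} lists the simple modules and their extensions,
and then treats six families separately. For each, it exhibits a graph
and a list of correction terms to the action of the generators. The
relations are checked by direct calculation and maximality by
inspection. Part of the result is accessible by general theory:
Brauer--BGG reciprocity~\cite{HN,V1,BT} gives the composition factors
of projective modules once those of Verma modules are known, and the
latter are constrained by the Shapovalov determinant~\cite{HY} and the
linkage principle~\cite{V2}. This does not give the graphs, and we know
of no other derivation of them.

Our proof has two ingredients. The first is a line arrangement in the
weight plane. An atypical Verma module sits at a crossing, and its
simple subquotients are the four chambers around that crossing. The
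chambers are triangles, trapezoids, and hexagons, which explains the
numbers $12$, $16$, and $24$. The second is a deformation of the
eigenvalues of the Cartan generators. The deformed algebra acts
faithfully on its Verma modules, so an identity in the basic algebra
can be checked at the corners of a polygon. All the atypical graphs
then come from one argument, and no extension has to be constructed.

Deforming Verma modules is the method of Jantzen and of
Andersen--Jantzen--Soergel~\cite{AJS}. The basis in~\bref{lem:basis}
is the usual cellular one~\cite{GL}, and the
congruences~\eqref{eq:cong} are of the kind familiar from~\cite{GKM}.
The relations we reach are, up to signs, those of Peach's rhombal
algebras~\cite{P,CT}, which are closely related to the algebras of
hyperplane arrangements in~\cite{BLPW}. These algebras guided the
proof, although we use no theorem about them. We have not seen their
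connection with $U$ stated before. From~\cite{ST} we take only the
definition of $U$ and the labels of simple modules.

We introduce the deformation in Sec.~\ref{sec:U} and the arrangement in
Sec.~\ref{sec:simple}. The theorem is stated and proved in
Sec.~\ref{sec:proj} and applied to the center in Sec.~\ref{sec:center}.
The calculation with the generators is in the Appendix.

Throughout, $q^z=e^{i\pi z/p}$,
\[
 [z]=\frac{q^z-q^{-z}}{q-q^{-1}},\qquad
 \{k\}=\frac{k-k^{-1}}{q-q^{-1}},
\]
and $U$-modules are finite-dimensional.

\section{\textbf{The algebra $U$ and its Verma modules}}\label{sec:U}

\subsection{The algebra}
The generators of $U$ are $F,B,E,C$ and commuting elements $K,k$ with
$K^{2p}=k^{2p}=1$. Conjugation by $K$ multiplies $F,B,E,C$ by
$q^{-2},q,q^2,q^{-1}$, and conjugation by $k$ multiplies them by
$q,-1,q^{-1},-1$. The remaining relations are
\begin{gather}
 EF-FE=\{K\},\quad BC-CB=\{k\},\quad FC=CF,\quad BE=EB,
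 \label{eq:cross}\\
 F^p=B^2=0,\quad F^2B-[2]FBF+BF^2=0,\quad BFBF=FBFB,
 \label{eq:serre}
\end{gather}
and~\eqref{eq:serre} with $E,C$ in place of $F,B$.\footnote{The last
relation in~\eqref{eq:serre} is redundant for $p\geq3$. For $p=2$, it
is the additional relation of the Nichols algebra in~\cite[3.1]{ST}.}
We give $F$ and $B$ the degrees $(1,-1)$ and $(0,1)$ in $\oZ^2$, and
$E$ and $C$ the opposite degrees. A \emph{weight} is a point
$\lambda=(x,y)\in\oZ^2$, and its \emph{depth} is $2x+y$. Both $F$ and
$B$ increase the depth by one.

\subsection{A deformation}
Let $S=\oC[[\xi,\eta]]$, with maximal ideal $\m$. A bar denotes
reduction modulo $\m$, and $f\sim g$ means that $f$ is a unit times
$g$. We put
\[
 h_1=\xi,\qquad h_2=-\eta,\qquad h_3=\eta-\xi,
 \qquad\text{so that}\quad h_1+h_2+h_3=0.
\]
For a weight $\lambda=(x,y)$, we write $\sx=x+\xi$, $\sy=y+\eta$, and
$\sS=\sy-\sx$.

Let $\dU$ be the $S$-algebra with orthogonal idempotents $1_\lambda$,
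$\lambda\in\oZ^2$, and generators $F1_\lambda$, $B1_\lambda$,
$E1_\lambda$, $C1_\lambda$ that shift weights by their degrees. The
relations are~\eqref{eq:cross}, \eqref{eq:serre}, and the analogue
of~\eqref{eq:serre} for $E,C$, where now
\begin{equation}\label{eq:Kk}
 K1_\lambda=q^{\sS-1}1_\lambda,\qquad
 k1_\lambda=(-1)^{x+y}q^{\sx}1_\lambda .
\end{equation}
Modulo $\m$, formulas~\eqref{eq:Kk} identify $(\oZ/2p)^2$ with the
characters of the group generated by $K$ and $k$. Thus a module over
$\dU/\m\dU$ is a graded $U$-module with these eigenvalues. In
particular, $\dU1_\lambda/\m\dU1_\lambda$ is the projective $U$-module
induced from such a character. The algebra $\dU$ has a triangular
decomposition (see~\bref{app:PBW}), and each $\dU1_\lambda$ is a finite
free $S$-module.

\subsection{Verma modules}\label{sec:verma}
The Verma module $M(\lambda)$ is generated by a vector $v$ of weight
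$\lambda$ with $Ev=Cv=0$. It is $S$-free, with the $4p$ basis vectors
\[
 F^nv,\quad F^nBv,\quad F^nBFv,\quad F^nBFBv,\qquad 0\leq n<p.
\]
The right Verma module $M'(\lambda)$ is generated by $v'$ with
$v'F=v'B=0$. The anti-automorphism $E\leftrightarrow F$,
$C\leftrightarrow B$ carries statements about $M(\lambda)$ to
statements about $M'(\lambda)$. We pair the two modules by letting
$\langle v'u',uv\rangle$ be the coefficient of $v$ in $u'uv$. With
$\gamma_n=\prod_{j=1}^n[j][\sS-j]$, the Gram matrices of the weight
spaces are, up to signs (see~\bref{app:gram}),
\begin{equation}\label{eq:gram}
\renewcommand{\arraystretch}{1.2}
\begin{array}{lll}
 F^nv & (0\leq n<p): & \gamma_n,\\
 Bv: & & [\sx],\\
 F^nBv,\ BF^nv & (0<n<p): &
 [n]\gamma_{n-1}
 \begin{pmatrix}
  [\sx][\sS] & [\sx][\sS-n]\\
  [\sx][\sS-n] & [\sx+n][\sS-n]
 \end{pmatrix},\\
 F^{p-1}BFv: & & [\sy]\gamma_{p-1},\\
 F^nBFBv & (0\leq n<p): & [\sx][\sy]\gamma_n .
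\end{array}
\end{equation}
The $2\times2$ matrix shown has determinant $[n][\sx][\sy][\sS-n]$.

Let $L(\lambda)$ be the quotient of $\bar M(\lambda)$ by the kernel of
the reduced pairing. By the usual highest-weight argument, the
$L(\lambda)$ are the simple $\dU$-modules. They remain simple over $U$
and give each of the $4p^2$ simple $U$-modules once as $\lambda$ runs
over $(\oZ/2p)^2$. As in~\cite{ST}, we write
$Z^{\alpha,\beta}_{s,r}$ for the one whose highest-weight vector has
$K=\alpha q^{s-1}$ and $k=\beta q^{-r}$. Here $\alpha,\beta=\pm$,
$1\leq s\leq p$, and $0\leq r<p$. For $L(x,y)$, this means
\[
 s\equiv y-x,\qquad r\equiv -x \pmod p.
\]

\subsection{The basic algebra}\label{sec:basic}
Since $S$ is complete, we can choose primitive idempotents
$e_\mu\in1_\mu\dU1_\mu$ with $e_\mu L(\mu)\neq0$. We take them periodic
under $2p\oZ^2$. Then $e_\mu$ fixes the generators of $M(\mu)$ and
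$M'(\mu)$, and both $e_\mu M(\lambda)$ and $M'(\lambda)e_\mu$ are free
of rank $[\bar M(\lambda):L(\mu)]$. When this rank is one, we call the
pairing of their generators the \emph{norm} $\delta$ of $L(\mu)$ in
$M(\lambda)$. It is defined up to a unit.

Primitive idempotents belonging to the same simple module are
equivalent, so any of them can be used to compute $\delta$. Hence, if
a weight of this subquotient $L(\mu)$ has multiplicity one in
$M(\lambda)$, then \emph{$\delta$ is the entry of~\eqref{eq:gram} at
that weight}.

The radical of $U$ is a graded ideal, so radical filtrations are the
same with or without the grading. Therefore
$Q(\mu)=\dU e_\mu/\m\dU e_\mu$ is the projective cover of $L(\mu)$ over
$U$. We put
\[
 A=\bigoplus_{\mu,\nu}e_\nu\dU e_\mu .
\]
The Morita equivalence between $\dU/\m\dU$ and $\bar A$ takes $Q(\mu)$
to $\bar Ae_\mu$.

The \emph{levels} of $Q(\mu)$ are its radical layers. Its \emph{graph}
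has a basis of $\bar Ae_\mu$ adapted to the levels as vertices. The
coefficients on the edges are the matrix elements of the arrows of the
quiver of $\bar A$. The arrows are dual to bases of the $\Ext^1$ spaces
between simple modules, so these are the data recorded by the graphs
in~\cite[6.1]{ST}.

\section{\textbf{Simple modules and a line arrangement}}
\label{sec:simple}

We write characters in formal exponentials $t^\lambda$ and put
$f=t^{(1,-1)}$, $b=t^{(0,1)}$, and $f_n=1+f+\dots+f^{n-1}$. A weight
$(x,y)$ is \emph{atypical} if $p\mid x$ or $p\mid y$, that is, if
$r\in\{0,s\}$. Otherwise it is \emph{typical}.

\begin{Lemma}\label{lem:char}
For $\lambda=(x,y)$,
\[
 t^{-\lambda}\ch L(\lambda)=
 \begin{cases}
  f_s+bff_{s-1}, & p\mid x,\\
  f_s+bf_{s+1}, & p\mid y,\ p\nmid x,\\
  (1+b)(1+bf)f_s, & \lambda\text{ typical}.
 \end{cases}
\]
The respective dimensions are $2s-1$, $2s+1$, and $4s$.
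\end{Lemma}

\begin{proof}
We take the ranks of~\eqref{eq:gram} modulo $\m$. There,
$\gamma_n\neq0$ exactly for $n<s$. The $2\times2$ block vanishes for
$n>s$. For $n<s$ it is nonzero, and it is invertible exactly when
$\lambda$ is typical. For $n=s$ only its entry $[x][s]$ can survive.
The ranks of the other blocks are evident.
\end{proof}

\subsection{The arrangement}\label{sec:arr}
In the real $(X,Y)$ plane, we draw lines of three \emph{directions}:
\[
 1:\ X\in p\oZ,\qquad 2:\ Y\in p\oZ,\qquad
 3:\ X+Y\in\oZ\setminus p\oZ .
\]
Their crossings are precisely the atypical weights, and exactly two
lines pass through each. A \emph{wall} is a segment between
consecutive crossings on a line. The closed \emph{chambers} are the
$p\oZ^2$-translates of the following pieces of the square
$[-p,0]\times[0,p]$ (Fig.~\ref{fig:arr}):
\[
 D_0:\ |X+Y|\leq1,\qquad
 D_{\pm m}:\ m\leq\pm(X+Y)\leq m+1\quad(1\leq m\leq p-1).
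\]
Here $D_0$ is a hexagon, $D_{\pm(p-1)}$ are triangles, and the others
are trapezoids.

\begin{figure}[tb]
\centering
\begin{tikzpicture}[scale=1.2,font=\scriptsize]
 \begin{scope}
  \clip (-4.7,-.7) rectangle (.7,4.7);
  \fill[gray!15] (0,0)--(0,1)--(-3,4)--(-4,4)--(-4,3)--(-1,0)--cycle;
  \foreach \xx in {-4,0} \draw[thick] (\xx,-1)--(\xx,5);
  \foreach \yy in {0,4} \draw[thick] (-5,\yy)--(1,\yy);
  \foreach \mm in {-5,-3,-2,-1,1,2,3,5} \draw (-5,\mm+5)--(1,\mm-1);
 \end{scope}
 \node at (-2,2) {$D_0$};
 \node at (-1.25,2.75) {$D_1$};
 \node at (-.75,3.25) {$D_2$};
 \node at (-.28,3.72) {$D_3$};
 \node at (-2.75,1.25) {$D_{-1}$};
 \node at (-3.25,.75) {$D_{-2}$};
 \node at (-3.68,.22) {$D_{-3}$};
 \node[below right] at (0,0) {$(0,0)$};
 \foreach \yy in {1,2,3,4} \fill (0,\yy) circle (1.6pt);
 \foreach \xx in {-1,-2,-3} \fill (\xx,0) circle (1.6pt);
\end{tikzpicture}
\caption{\small The arrangement for $p=4$. Dots mark the deepest
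corners of the $D_m$.}
\label{fig:arr}
\end{figure}

Every chamber $D$ has a unique deepest corner $\lambda$, and every
crossing is the deepest corner of exactly one chamber. We write
$L(D)=L(\lambda)$ and $e_D=e_\lambda$. By~\eqref{eq:Kk},
\begin{equation}\label{eq:labels}
 L(D_{s-1})=L(0,s)=Z^{+,(-)^s}_{s,0},\qquad
 L(D_{-s})=L(-s,0)=Z^{+,(-)^s}_{s,s}.
\end{equation}
Translations by $(p,0)$ and $(0,p)$ both reverse $\alpha$, and exactly
one of them reverses $\beta$.

We name the four chambers at a crossing $\lambda$ as follows: $T$ is
the one with deepest corner $\lambda$, $W$ is opposite to $T$, and
$V,V'$ are the other two. For any weight with $s<p$, we put
$\lambda^+=\lambda+(s,-s)$. This weight has $p-s$ in place of $s$.

\begin{Lemma}\label{lem:verma}
The simple subquotients of $\bar M(\lambda)$ have multiplicity one and
are as follows.
\begin{enumerate}
\item If $\lambda$ is typical and $s=p$, then $\bar M(\lambda)$ is
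 simple.
\item If $\lambda$ is typical and $s<p$, they are $L(\lambda)$ and
 $L(\lambda^+)$. The second has norm $\sim h_3$.
\item If $\lambda$ is a crossing, they are $L(T)$, $L(V)$, $L(V')$, and
 the socle $L(W)$. If the lines separating $T$ from $V$ and from $V'$
 have directions $i$ and $j$ respectively, then
 \[
  \delta(V)\sim h_j,\qquad \delta(V')\sim h_i,\qquad
  \delta(W)\sim h_ih_j .
 \]
\end{enumerate}
\end{Lemma}

\begin{proof}
Characters determine the subquotients. Put
\[
 \kappa(\lambda)=t^\lambda(1+b)(1+bf)f_s
 =t^\lambda\bigl(f_s+bff_{s-1}+bf_{s+1}+b^2ff_s\bigr).
\]
The character of $\bar M(\lambda)$ is $\kappa(\lambda)$ for $s=p$, and
$\kappa(\lambda)+\kappa(\lambda^+)$ for $s<p$. This gives (1) and (2),
the norm being read off at $F^sv$.

Translations by $p\oZ^2$ change~\eqref{eq:gram} only by signs, so three
kinds of crossing remain. Grouping the terms of $\kappa$ according
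to~\bref{lem:char}, we obtain, for $1\leq s<p$,
\begin{align*}
 \kappa(0,s)&=\ch L(D_{s-1})+\ch L(D_s),\\
 \kappa(-s,0)&=\ch L(D_{-s})+\ch L(D_{1-s}),\\
 \kappa(0,p)&=\ch L(0,p)+\ch L(0,p+1)+\ch L(p,1)+\ch L(1,p).
\end{align*}
The last line lists the four chambers at $(0,p)$. By the first two
lines, $\kappa(\lambda)$ accounts for the two chambers along the
slanted wall whose deeper end is $\lambda$. Likewise,
$\kappa(\lambda^+)$ accounts for the two along the next wall, which
joins $\lambda$ to $\lambda^+$. So the subquotients are as stated.

In each line, the terms containing $b^2$ belong to the last summand.
Hence the weight of $F^{p-1}BFBv$ belongs to $L(W)$. Every nonzero
submodule contains this vector (see~\bref{app:action}), so $L(W)$ is
the socle. Moreover, $\delta(W)\sim[\sx][\sy]\gamma_{p-1}\sim h_ih_j$.
The other two norms are read off from~\eqref{eq:gram} at the following
vectors, whose weights belong to the neighbors of $T$:
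\[
\begin{array}{c|ccc}
 \lambda & \text{across direction }1 & \text{across direction }2
 & \text{across direction }3\\ \hline
 (0,s) & F^sv:\ h_3 & & Bv:\ h_1\\
 (-s,0) & & F^sv:\ h_3 & BFBv:\ h_2\\
 (0,p) & F^{p-1}BFv:\ h_2 & Bv:\ h_1 &
\end{array}
\]
In every case the norm is $h_j$ for the direction $j$ that is not
crossed.
\end{proof}

\section{\textbf{Projective $U$-modules}}\label{sec:proj}

\begin{Thm}\label{thm:main}
The indecomposable projective $U$-modules are the projective covers
$Q^{\alpha,\beta}_{s,r}$ of the $Z^{\alpha,\beta}_{s,r}$. They have the
following structure.
\begin{enumerate}
\item For $1\leq r\leq p-1$, the Steinberg module
 $Q^{\alpha,\beta}_{p,r}$ is simple, of dimension $4p$.

\item For $1\leq s,r\leq p-1$ with $r\neq s$, the module
 $Q^{\alpha,\beta}_{s,r}$ has dimension $8p$ and four simple
 subquotients. With $r'\equiv r-s\pmod p$, its levels are
 \[
  Z^{\alpha,\beta}_{s,r},\qquad
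  Z^{-\alpha,+}_{p-s,r'}\oplus Z^{-\alpha,-}_{p-s,r'},\qquad
  Z^{\alpha,\beta}_{s,r},
 \]
 and its graph is a square with unit coefficients.

\item If a chamber $D$ has $d$ sides, then the projective cover of
 $L(D)$ has dimension $4dp$ and $4d$ simple subquotients. Levels $1$
 and $5$ are $L(D)$. Levels $2$ and $4$ each consist of the $d$
 chambers that share a wall with $D$. Level $3$ consists of the $d$
 chambers that share only a corner with $D$, and of $d-2$ copies of
 $L(D)$. The graph is given in~\bref{sec:graph}. Thus \textup{(}see
 Table~\ref{tab:proj}\textup{)}:
 \begin{itemize}
 \item $Q^{\alpha,\beta}_{p,0}$ and $Q^{\alpha,\beta}_{p-1,p-1}$ have
  dimension $12p$ and $12$ subquotients;
 \item $Q^{\alpha,\beta}_{s,0}$ for $2\leq s\leq p-1$ and
  $Q^{\alpha,\beta}_{s,s}$ for $1\leq s\leq p-2$ have dimension $16p$
  and $16$ subquotients;
 \item $Q^{\alpha,\beta}_{1,0}$ has dimension $24p$ and $24$
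  subquotients.
 \end{itemize}

\item Each $Q(\lambda)$ is realized as follows. Put
 $\mu=\lambda+(1,-1)$ if $r=0$ and $s\geq2$, and $\mu=\lambda$
 otherwise. For each $\nu$ such that $L(\lambda)$ occurs in
 $\bar M(\nu)$, take a nonzero vector $m_\nu\in M(\nu)$ of weight
 $\mu$, subject to $Cm_\nu=0$ unless $(s,r)=(1,0)$. Then
 \[
  Q(\lambda)\cong\Lambda/\m\Lambda,\qquad
  \Lambda=\dU\cdot\sum\nolimits_\nu m_\nu
  \subset\bigoplus\nolimits_\nu M(\nu),
 \]
 with the generators acting by~\eqref{eq:action}.
\end{enumerate}
\end{Thm}

\begin{table}[tb]
\centering\small
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{l|c|l|l}
 $L(D)$ & $d$ & sharing a wall & sharing only a corner\\ \hline
 $Z^{\alpha,\beta}_{p,0}$ & 3 &
 $Z^{\alpha,-\beta}_{p-1,0}$, $Z^{-\alpha,\pm}_{1,0}$ &
 $Z^{\alpha,\beta}_{p-1,p-1}$, $Z^{-\alpha,\pm}_{1,1}$\\
 $Z^{\alpha,\beta}_{p-1,p-1}$ & 3 &
 $Z^{\alpha,-\beta}_{p-2,p-2}$, $Z^{-\alpha,\pm}_{1,0}$ &
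 $Z^{\alpha,\beta}_{p,0}$, $Z^{-\alpha,\pm}_{2,0}$\\
 $Z^{\alpha,\beta}_{s,0}$ & 4 &
 $Z^{\alpha,-\beta}_{s-1,0}$, $Z^{\alpha,-\beta}_{s+1,0}$,
 $Z^{-\alpha,\pm}_{p-s,p-s}$ &
 $Z^{-\alpha,\pm}_{p-s-1,p-s-1}$, $Z^{-\alpha,\pm}_{p-s+1,p-s+1}$\\
 $Z^{\alpha,\beta}_{s,s}$ & 4 &
 $Z^{\alpha,-\beta}_{s-1,s-1}$, $Z^{\alpha,-\beta}_{s+1,s+1}$,
 $Z^{-\alpha,\pm}_{p-s,0}$ &
 $Z^{-\alpha,\pm}_{p-s-1,0}$, $Z^{-\alpha,\pm}_{p-s+1,0}$\\
 $Z^{\alpha,\beta}_{1,0}$ & 6 &
 $Z^{\alpha,-\beta}_{2,0}$, $Z^{\alpha,\beta}_{1,1}$,
 $Z^{-\alpha,\pm}_{p,0}$, $Z^{-\alpha,\pm}_{p-1,p-1}$ &
 $Z^{\alpha,-\beta}_{1,0}$ twice, $Z^{-\alpha,\pm}_{p-1,0}$,
 $Z^{-\alpha,\pm}_{p-2,p-2}$
\end{tabular}
\medskip
\caption{\small The chambers that meet $D$. A $\pm$ stands for two
modules, and $Z^{\alpha,\beta}_{0,0}$ means $Z^{\alpha,-\beta}_{1,0}$.}
\label{tab:proj}
\end{table}

\subsection{The graph of a polygon}\label{sec:graph}
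We number the sides of $D$ cyclically by $n\in\oZ/d$. For a trapezoid,
we let sides $1$ and $3$ be the parallel ones. Let $N_n$ be the chamber
across side $n$, and $O_n$ the chamber opposite to $D$ at the corner
between sides $n$ and $n+1$. For a triangle or a hexagon, put
$g_{mn}=1$ if sides $m$ and $n$ are equal or adjacent, and $g_{mn}=0$
otherwise. For a trapezoid, put
\[
 (g_{mn})=
 \left(\begin{smallmatrix}
  1&1&0&1\\ 1&0&-1&0\\ 0&-1&-1&-1\\ 1&0&-1&0
 \end{smallmatrix}\right).
\]
The graph in~\bref{thm:main}(3) is
\begin{equation}\label{eq:graph}
\renewcommand{\arraystretch}{1.15}
\begin{array}{c|c|c|l}
 \text{level}&\text{vertex}&\text{subquotient}&
 \text{edges, with coefficients}\\ \hline
 1& e_D & L(D) & \text{to }a_1,\dots,a_d\\
 2& a_n & L(N_n) & \text{to }o_{n-1},\ \ell_n,\ o_n\\
 3& o_n & L(O_n) & \text{to }g_{n,n+1}z_n,\ g_{n,n+1}z_{n+1}\\
 3& \ell_n & L(D) & \text{to }g_{1n}z_1,\dots,g_{dn}z_d\\
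 4& z_n & L(N_n) & \text{to }\omega\\
 5& \omega & L(D) &
\end{array}
\end{equation}
The $\ell_n$ satisfy exactly two relations,
$\Sigma_1=\Sigma_2=\Sigma_3$, where $\Sigma_i$ is the sum of the
$\ell_n$ over the sides of direction $i$. To have a basis, one
eliminates two consecutive $\ell_n$. For $d=3,4$, this gives the edges
drawn in~\cite{ST}; for $d=6$, another basis of the span of the
$\ell_n$ is used there. The coefficients, here as in~\cite{ST}, depend
on the choice of bases.

The rest of this section proves the theorem.

\begin{Lemma}\label{lem:basis}
Fix weights $\mu,\nu$. For each $\lambda$ such that $L(\mu)$ and
$L(\nu)$ both occur in $\bar M(\lambda)$, choose
$u_\lambda\in e_\nu Ae_\lambda$ and $u'_\lambda\in e_\lambda Ae_\mu$
such that $u_\lambda v$ generates $e_\nu M(\lambda)$ and
$v'u'_\lambda$ generates $M'(\lambda)e_\mu$. Then the products
$u_\lambda u'_\lambda$ form an $S$-basis of $e_\nu Ae_\mu$. An element
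of $e_\nu Ae_\mu$ that kills these $M(\lambda)$ is zero.
\end{Lemma}

\begin{proof}
Let $J_n$ be the ideal of $\dU$ generated by the $1_\lambda$ of depth at
most $n$. For $\lambda$ of depth $n$, the elements $E1_\lambda$,
$C1_\lambda$, $1_\lambda F$, and $1_\lambda B$ lie in $J_{n-1}$. So
$J_n/J_{n-1}$ is a quotient of the sum of the bimodules
$M(\lambda)\otimes_SM'(\lambda)$ over these $\lambda$. Since
$e_\nu J_ne_\mu$ is zero for $n\ll0$ and is $e_\nu Ae_\mu$ for $n\gg0$,
the products span.

In a nontrivial combination of the products, take a term with
$\lambda$ of maximal depth. The other terms kill $M(\lambda)$, because
their indices are not weights of $M(\lambda)$. The chosen term does
not, because all norms are nonzero.
\end{proof}

\subsection{Dimensions and subquotients}\label{sec:dim}
By~\bref{lem:basis}, $[Q(\mu):L(\nu)]$ is the number of Verma modules
that contain both $L(\mu)$ and $L(\nu)$. Hence $Q(\mu)$ has the same
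subquotients as the sum of the Verma modules that contain $L(\mu)$.
Each of these has dimension $4p$. By~\bref{lem:verma}, there is one in
the Steinberg case, there are two in the other typical cases, and there
is one for each corner of $D$ in the atypical case. This proves (1)
and all the dimensions and numbers of subquotients in (2) and (3).

Table~\ref{tab:proj} translates Fig.~\ref{fig:arr} by means
of~\eqref{eq:labels}. For this, we only need that the $D_m$ follow one
another within the square, and that $D_m$ with $m\geq0$ shares a wall
with $D_{m+1-p}+(p,0)$ and with $D_{m+1-p}+(0,p)$.

\subsection{The typical graph}\label{sec:typ}
The typical weights with $s<p$ form chains
$\dots,\lambda^-,\lambda,\lambda^+,\dots$, where
$(\lambda^-)^+=\lambda$. Since $\lambda^+-\lambda^-=(p,-p)$, the
modules $L(\lambda^\pm)$ are the two in the middle level of (2).

As arrows between $\lambda$ and $\lambda^+$, we take the elements
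$u_\lambda\in e_{\lambda^+}Ae_\lambda$ and
$u'_\lambda\in e_\lambda Ae_{\lambda^+}$ of~\bref{lem:basis}. Their
product in either order acts by a unit times $h_3$ on the corresponding
rank-one summand of $M(\lambda)$, and by zero on all other Verma
modules. We rescale so that these scalars are $h_3$ and $-h_3$
alternately along the chain. The two loops $\ell_\pm$ at $\lambda$,
passing through $\lambda^\pm$, then satisfy
$\ell_+-\ell_-=\pm h_3e_\lambda$. So they are equal in $\bar A$.

A path that visits three weights kills every Verma module and is
therefore zero. By~\bref{lem:basis}, $\bar Ae_\lambda$ has a basis
consisting of $e_\lambda$, the two arrows leaving $\lambda$, and
$\ell_-=\ell_+$. Both arrows kill the last element. This proves (2).

\subsection{The atypical arrows}\label{sec:arrows}
By~\bref{lem:basis}, an element of $e_{D'}Ae_D$ is determined by its
\emph{values}: the maps $e_DM(\lambda)\to e_{D'}M(\lambda)$ of rank-one
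modules at the common corners $\lambda$ of $D$ and $D'$. For $D=D'$,
the values are elements of $S$.

A wall is a side of $T$ at its deeper end, and a side of $W$ at its
other end. If it separates $T$ from $V$ at its deeper end $\lambda$,
we define the \emph{arrows} across it to be the elements
$a_{VT}=u_\lambda\in e_VAe_T$ and $a_{TV}=u'_\lambda\in e_TAe_V$
of~\bref{lem:basis}. The two \emph{loops} across a wall are the two
products of its arrows. They have the same values.

\subsubsection{The arrows generate}
Fix a crossing $\lambda$, with chambers $T,V,V',W$. The chambers $V$
and $W$ have two common corners. By~\bref{lem:basis}, $e_WAe_V$ has a
basis consisting of $a_{WV}$ and $u_\lambda a_{TV}$, with
$u_\lambda\in e_WAe_T$. The second element kills $\bar M(\lambda)$,
because $\delta(V)\in\m$. But some element of $e_WAe_V$ does not, since
$L(W)$ is the socle. Hence $a_{WV}$ maps $e_VM(\lambda)$ isomorphically
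onto $e_WM(\lambda)$. Symmetrically, $a_{VW}$ maps $M'(\lambda)e_V$
onto $M'(\lambda)e_W$. The same holds for $V'$.

All the atypical $u_\lambda$ and $u'_\lambda$ can therefore be taken to
be shortest paths from and to $T$. So the arrows and the $e_D$ generate
the atypical part of $A$ over $S$.

It also follows that at $\lambda$ the loop between $T$ and $V$ has
value $\sim\delta(V)$, and the loop between $V$ and $W$ has value
$\sim\delta(W)/\delta(V)$. By~\bref{lem:verma}, this says that
\emph{where a wall ends on a line of direction $j$, its loops have
value $\sim h_j$}.

Let the wall between $V$ and $W$ have direction $i$. The second basis
element of $e_WAe_V$ can now be taken to be $a_{WV}a_{VT}a_{TV}$. It
vanishes at the deeper end of the wall and is a unit times $h_ia_{WV}$
at $\lambda$. The same applies to $a_{VT}a_{TV}a_{VW}$. Thus, for any
chambers $D,D'$ separated by a wall of direction $i$,
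\begin{equation}\label{eq:cong}
 e_{D'}Ae_D=\bigl\{(\theta,\theta')\,a_{D'D}\ :\
 \theta,\theta'\in S,\ \theta\equiv\theta'\bmod h_i\bigr\},
\end{equation}
where $\theta$ and $\theta'$ multiply the values at the two ends of the
wall.

\subsubsection{Normalization}
With indices modulo $3$, put $h_{i,i+1}=h_{i+1}$ and
$h_{i,i-1}=-h_{i-1}$. These two elements have the same nonzero image in
the domain $S/h_iS$.

Consider a loop across a wall of direction $i$. Its two values are
congruent modulo $h_i$, as we see by multiplying it by an arrow and
using~\eqref{eq:cong}. Each value is a unit times the appropriate
$h_{ij}$, so these two units are also congruent. By~\eqref{eq:cong}, we
can divide one of the two arrows by this pair of units. Now \emph{every
loop across a wall of direction $i$ has value exactly $h_{ij}$ where
the wall ends on a line of direction $j$}.

At each crossing, $a_{WV}a_{VT}=c_\lambda a_{WV'}a_{V'T}$ with a unit
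$c_\lambda\in S$. Multiplying the two arrows across a wall by units $c$
and $c^{-1}$ preserves the loops. It changes $c_\lambda$ only at the
two ends of the wall, by $c^{\pm1}$. Every crossing lies on a
horizontal or a vertical line. We rescale wall after wall along each
horizontal line, and then along each vertical line, and so make all
$c_\lambda=1$.

In the basis $v$, $a_{VT}v$, $a_{V'T}v$, $a_{WV}a_{VT}v$ at a crossing,
each arrow leading away from $T$ now acts by $1$. Each arrow leading
back across the line of direction $i$ acts by $h_{ij}$, where $j$ is
the other direction. Comparing values gives three relations in $A$:
\begin{enumerate}
\item[(R1)] A path whose chambers have no common corner is zero.
\item[(R2)] The two paths of length two between opposite chambers at a
 crossing are equal.
\item[(R3)] If $\Sigma_i$ is the sum of the loops at $D$ across its
 sides of direction $i$, then $\Sigma_i-\Sigma_{i+1}=-h_{i+2}e_D$.
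\end{enumerate}
For (R3), note that $\Sigma_j,\Sigma_{j+1},\Sigma_{j+2}$ have the
values $h_{j+1},-h_j,0$ at a corner of directions $j$ and $j+1$.

\subsection{The atypical graph}\label{sec:atyp}
We work in $\bar Ae_D$, where (R3) becomes
$\Sigma_1=\Sigma_2=\Sigma_3$. Let $a_n$ be the arrow from $D$ to $N_n$,
let $\ell_n$ be the loop at $D$ through $N_n$, and let $o_n$ be the
path of length two from $D$ to $O_n$. By (R1) and (R2), the arrows act
on $a_n$ as in~\eqref{eq:graph}.

By (R1), $a_n\ell_m=0$ unless sides $m$ and $n$ are equal or adjacent.
We multiply $\Sigma_1=\Sigma_2=\Sigma_3$ by $a_n$. If sides $n-1$ and
$n+1$ are not parallel, then sides $n-1,n,n+1$ have three different
directions, and we obtain $a_n\ell_{n-1}=a_n\ell_n=a_n\ell_{n+1}$. If
they are parallel, then side $n$ is a leg of a trapezoid, and we obtain
$a_n\ell_n=0=a_n(\ell_{n-1}+\ell_{n+1})$. In both cases,
\[
 a_n\ell_m=g_{nm}z_n\quad\text{for all }m,
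 \qquad\text{where}\quad z_n=g_{n,n+1}a_n\ell_{n+1}.
\]
By (R2), the arrows from $O_n$ to $N_n$ and $N_{n+1}$ send $o_n$ to
$a_n\ell_{n+1}$ and $a_{n+1}\ell_n$. All other arrows kill $o_n$ by
(R1). This gives the edges leaving level $3$.

The loops at $D$ commute, because their values are scalars. So
$a_{DN_n}z_n=g_{n,n+1}\ell_n\ell_{n+1}=a_{DN_{n+1}}z_{n+1}$, and this
element $\omega$ is independent of $n$. Any other neighbor of $N_n$
misses one of the two ends of side $n$. Since $z_n$ equals both
$\pm a_n\ell_{n-1}$ and $\pm a_n\ell_{n+1}$, the arrow to that neighbor
kills $z_n$ by (R1). Similarly, $a_n\omega=0$, because
$\omega=\pm\ell_m\ell_{m+1}$ for a corner that is not on side $n$.

The span of the vertices in~\eqref{eq:graph} contains $e_D$ and is
stable under the arrows, so it is all of $\bar Ae_D$. In view of the
two relations among the $\ell_n$, its dimension is at most
\[
 1+d+(2d-2)+d+1=4d.
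\]
Equality holds by~\bref{sec:dim}, so there are no further relations.
Each level in~\eqref{eq:graph} is spanned by the images of the
preceding one under the arrows. These levels are therefore the radical
layers. This proves (3).

\subsection{The realization}
Let $e\in1_\mu\dU1_\mu$ be any primitive idempotent belonging to
$L(\lambda)$, so that $\dU e\cong\dU e_\lambda$. Take nonzero vectors
$m_\nu$ in the rank-one modules $eM(\nu)$. By~\bref{lem:basis}, the
kernel of the map $u\mapsto\sum_\nu um_\nu$ on $\dU e$ is killed by all
the idempotents in~\bref{sec:basic}. It thus has no simple quotient and
is zero. So $\dU e\cong\dU\sum_\nu m_\nu$, and it remains to identify
the lines $eM(\nu)$.

If $(s,r)=(1,0)$, we may translate $\lambda$ to $(0,1)$. The corners
$\nu$ of the hexagon are $(0,1)$, $(0,0)$, $(-1,0)$, $(-p,p-1)$,
$(-p,p)$, and $(1-p,p)$. The respective weight-$\lambda$ spaces have
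rank one and are spanned by
\[
 v,\quad Bv,\quad BFBv,\quad F^{p-1}BFBv,\quad F^{p-1}BFv,\quad
 F^{p-1}v .
\]
In all other cases, $\{k\}$ is invertible on weight $\mu$. The
relations $BC-CB=\{k\}$ and $C^2=0$ show that
$\pi=-CB\{k\}^{-1}1_\mu$ is an idempotent that projects onto the kernel
of $C$ in that weight. In $L(\lambda)$, this kernel contains the
nonzero vector $v$ or $Fv$. So we can choose $e$ to be a summand of
$\pi$. By~\eqref{eq:action}, the kernel of $C$ has rank at most one in
each weight space of $M(\nu)$. Hence $eM(\nu)=\pi M(\nu)$. This proves
(4) and completes the proof of~\bref{thm:main}.\qed

\section{\textbf{The center of $U$}}\label{sec:center}

The graphs also give the application to the center made in~\cite{ST},
without solving a large linear system.

\begin{Thm}
The center of $U$ is the direct sum of $4(p-1)$ Steinberg blocks of
dimension $1$, of $(p-1)(p-2)$ typical blocks of dimension $5$, and of
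one atypical block of dimension $10p-2$. Its dimension is $5p^2-p+4$.
\end{Thm}

\begin{proof}
A central element commutes with $K$ and $k$, so its homogeneous
components have degrees in $2p\oZ^2$. The degrees in $U$ are
$n(1,-1)+n'(0,1)$ with $|n|\leq p$ and $|n'|\leq2$, so it has degree
zero. By Morita equivalence, the center consists of the
$2p\oZ^2$-periodic families
$\zeta_\lambda\in e_\lambda\bar Ae_\lambda$ that commute with the
arrows.

This condition splits by levels. The first-level part must be constant
on each linkage class, and the last-level part is arbitrary. A chain
in~\bref{sec:typ} contains four simple $U$-modules, which gives the
typical blocks. The atypical class contains $4(2p-1)$ simple
$U$-modules. It remains to show that its third level contributes
$2p+1$.

We lift each $\zeta_D$ of level $3$ to a complex combination of loops.
Its values are linear forms in $\xi,\eta$, and by (R3) they are
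determined up to a common summand. By~\eqref{eq:cong}, the family
commutes with the arrows modulo $\m$ exactly when $\zeta_D$ and
$\zeta_{D'}$ have the same increment along every common wall. These
increments add up to zero around each chamber. They are therefore the
increments of one function $\psi$ on the crossings, with values in
linear forms, which is unique up to a constant.

Where lines $H,H'$ of directions $i,j$ cross, we write
$\psi=t_Hh_{ij}+t_{H'}h_{ji}$. The increments along $H$ are multiples
of $h_i$, so $t_H\in\oC$ depends only on $H$. Conversely, any numbers
$t_H$ give a commuting family: $\zeta_D$ is the sum of the loops at
$D$, each weighted by the $t_H$ of the line it crosses. By (R3), the
family is zero exactly when $t_H=\tau_i$ depends only on the direction
$i$ of $H$ and $\tau_1+\tau_2+\tau_3=0$.

The loops are periodic, since their values are. So the family is
periodic exactly when $t_{H+\nu}-t_H=\tau_i(\nu)$ has this form for
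every $\nu\in2p\oZ^2$. Each $\tau_i$ is additive in $\nu$ and vanishes
on vectors of direction $i$. Hence
$(\tau_1,\tau_2,\tau_3)=c\,(\nu_1,\nu_2,-\nu_1-\nu_2)$ for some
$c\in\oC$. Given $c$, we can prescribe $t_H$ freely on one line from
each of the $2+2+(2p-2)$ orbits. The dimension is
$1+(2p+2)-2=2p+1$.
\end{proof}

The products of the third-level central elements follow from the
identity $\ell_m\ell_n=g_{mn}\omega$ of~\bref{sec:atyp}.

\section{\textbf{Conclusions}}

The five families of atypical projective modules are the five kinds of
chamber in Fig.~\ref{fig:arr}, and their graphs follow from (R1)--(R3).
Modulo $\m$ and up to signs, these are the two-rhombus, mirror, and
star relations of~\cite{P,CT} for the tiling dual to the arrangement.
The case $p=2$ needs no separate treatment: it simply has no trapezoids
and no typical chains. We normalized the arrows in the graded algebra,
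which suffices for each projective module and for the center. We did
not need, and do not claim, that the arrows themselves can be
normalized periodically.

\appendix
\section{\textbf{Calculation details}}

\subsection{Triangular decomposition}\label{app:PBW}
If we impose only~\eqref{eq:cross}, the resulting algebra has the
$S$-basis $u1_\lambda u'$, with $u$ a word in $F,B$ and $u'$ a word in
$E,C$. For any eigenvalues of $K$ and $k$, both $E$ and $C$ commute
with the first three relators in~\eqref{eq:serre}. The commutator of
the fourth with $C$ is a multiple of the third, and its commutator with
$E$ is a combination of $B^2F$ and $FB^2$. The same holds with the
roles of $F,B$ and $E,C$ exchanged. As for ordinary quantum groups
(cf.~\cite[Ch.~4]{J}), imposing the relators therefore gives
$\dU\cong\bigoplus_\lambda U_<\otimes S1_\lambda\otimes U_>$, where
$U_<$ is defined by~\eqref{eq:serre} and $U_>$ by its analogue for
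$E,C$.

By induction, \eqref{eq:serre} gives
\begin{equation}\label{eq:BF}
 BF^n=[n]F^{n-1}BF-[n-1]F^nB .
\end{equation}
Hence the $4p$ monomials in~\bref{sec:verma} span $U_<$. They are
independent because the matrices~\eqref{eq:gram} have nonzero
determinants in $S$.

\subsection{The action on $M(\lambda)$}\label{app:action}
Put $w_n=F^nv$, $w^{B}_n=F^nBv$, $w^{BF}_n=F^nBFv$, and
$w^{BFB}_n=F^nBFBv$, and let $\sigma=(-1)^{x+y}$. The generator $F$
raises $n$ by one, and vectors with $n\notin[0,p-1]$ are zero. We
use~\eqref{eq:cross}, \eqref{eq:BF}, and the identity
$EF^nw=F^nEw+[n][z-n+1]F^{n-1}w$ for $Kw=q^zw$. They give
{\small
\begin{equation}\label{eq:action}
\begin{aligned}
 Bw_n&=[n]w^{BF}_{n-1}-[n-1]w^B_n,\quad&
 Cw_n&=0,\\
 Bw^B_n&=[n]w^{BFB}_{n-1},&
 Cw^B_n&=-\sigma[\sx]w_n,\\
 Bw^{BF}_n&=[n]w^{BFB}_n,&
 Cw^{BF}_n&=-\sigma[\sx+1]w_{n+1},\\
 Bw^{BFB}_n&=0,&
 Cw^{BFB}_n&=\sigma[\sx+1]w^B_{n+1}-\sigma[\sx]w^{BF}_n,\\[3pt]
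 Ew_n&=[n][\sS-n]w_{n-1},&
 Ew^{BF}_n&=[n][\sS-1-n]w^{BF}_{n-1}+[\sS-1]w^B_n,\\
 Ew^B_n&=[n][\sS+1-n]w^B_{n-1},&
 Ew^{BFB}_n&=[n][\sS-n]w^{BFB}_{n-1}.
\end{aligned}
\end{equation}
}%
In $\bar M(\lambda)$, the kernel of $F$ is spanned by the four vectors
with $n=p-1$. They have different weights, and $B$ kills only
$w^{BFB}_{p-1}$. Every nonzero submodule contains a vector killed by
both $F$ and $B$, and hence contains $w^{BFB}_{p-1}$.

\subsection{The Gram matrices}\label{app:gram}
By~\eqref{eq:BF}, the vectors in~\eqref{eq:gram} form a basis of
$M(\lambda)$. We pair them with the corresponding vectors $v'E^n$,
$v'C$, $v'CE^n$, $v'E^nC$, $v'E^{p-1}CE$, and $v'CECE^n$. We have
$E^nF^nv=\gamma_nv$ and $CBv=-\sigma[\sx]v$. Since $E$ commutes with
$B$ and $C$ commutes with $F$,
\begin{gather*}
 CE^n\cdot F^nBv=-\sigma[\sx][n][\sS]\gamma_{n-1}v,\qquad
 E^nC\cdot BF^nv=-\sigma[\sx+n]\gamma_nv,\\
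 CE^n\cdot BF^nv=E^nC\cdot F^nBv=-\sigma[\sx]\gamma_nv .
\end{gather*}
This is the $2\times2$ block. Its determinant follows from
$[\sS][\sx+n]-[\sx][\sS-n]=[n][\sy]$. The case $n=1$ of this identity,
together with~\eqref{eq:action}, gives
\[
 CEw^{BF}_{p-1}=\sigma[\sy]w_{p-1},\qquad
 ECw^{BFB}_0=\sigma[\sy]w^B_0 .
\]
These yield the last two lines of~\eqref{eq:gram}.

\end{document}
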